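\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,adjustbox,float}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Strategy}[Lemma]{Strategy}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Quasi-elliptic surfaces with global vector fields]
{Quasi-elliptic surfaces of Kodaira dimension one\\ with global vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

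\begin{abstract}
We determine the global vector fields on all quasi-elliptic surfaces of Kodaira
dimension one, over any base curve and with arbitrary multiple fibers. In
characteristic $3$, they are all infinitesimal translations along the fibers. In
characteristic $2$, the same holds outside six families, for which we give
equations. It follows that, apart from one family, such a surface without multiple
fibers has a non-zero vector field exactly when its Picard scheme is non-reduced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective surface of Kodaira dimension one has, up to scaling, at most
one global vector field, and this field translates along the fibers of the elliptic
fibration. In characteristic $p>0$, the automorphism scheme $\Aut_X$ can be
non-reduced, and its Lie algebra $H^0(X,T_X)$ is no longer controlled by actual
automorphisms. For $p=2,3$, the fibration can moreover be quasi-elliptic. Its generic
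fiber then has $4$, respectively $3$, independent vector fields, and one has to
decide which of them extend over the reducible and the multiple fibers.

Vector fields on elliptic surfaces were studied by Rudakov and Shafarevich
\cite{RS}, who also showed that K3 surfaces have none, and systematically by Martin
\cite{Ma1}. For Enriques surfaces see Ekedahl and Shepherd-Barron \cite{ESB}, for
(quasi-)bielliptic surfaces Martin \cite{Ma2}, and for rational genus-one surfaces
with $p\neq2$ Stadlmayr \cite{St}. None of these works covers quasi-elliptic surfaces
of Kodaira dimension one. For those, the results known to us concern special surfaces
with a section, notably Raynaud's surfaces and their generalizations
\cite{Ra,La,Ta}. In this article, we treat all of them.

Let $f\colon X\to C$ be a relatively minimal quasi-elliptic fibration with fibers
$F_P$. Put $\mathcal L=f_*\omega_{X/C}$. The canonical bundle formula reads
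\[
\omega_X\cong f^*(\omega_C\otimes\mathcal L)\otimes\cO_X\Big(\sum_P l_PF_P\Big),
\qquad l_P\in\mathbb Q,\quad 0\le l_P<1 .
\]
Thus $K_X\equiv nF_P$ for some $n\in\mathbb Q$, and $\kappa(X)=1$ means $n>0$. Let
$d_P$ be the largest rational number such that $df$ vanishes along $d_PF_P$. Both
$l_P$ and $d_P$ are zero unless $F_P$ is multiple. We call a vector field a
\emph{translation} if it is vertical and comes from the Lie algebra of the Jacobian
of the generic fiber.

\begin{MainTheorem}
Let $f\colon X\to C$ be a relatively minimal quasi-elliptic surface with
$\kappa(X)=1$ over an algebraically closed field $k$ of characteristic $p$.
\begin{enumerate}
\item[(A)] All global vector fields on $X$ are vertical, and the translations form
the subspace
\[
H^0\Big(C,\ \mathcal L^{-1}\big(\textstyle\sum_P\lfloor d_P-l_P\rfloor P\big)\Big)
\subseteq H^0(X,T_X).
\]
\item[(B)] This inclusion is strict if and only if $p=2$ and the generic fiber has
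one of the equations in Table \ref{tab}. In that case, the quotient is
one-dimensional and spanned by the field $D$ in the table.
\end{enumerate}
Every equation in the table defines a surface with $\kappa=1$ and the stated invariants.
\end{MainTheorem}

\begin{table}[H]
\renewcommand{\arraystretch}{1.35}
\begin{adjustbox}{center,max width=\textwidth}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
No. & $C$ & Equation & Conditions & Double fibers & $n$ & $D$ & $D^2$ & $h^0(T_X)$\\
\hline\hline
1 & $\PP^1$ & $y^2=x+tQ^2$ & $\deg h\le 2d$ & $0$ & $2d-1$ & $Q\partial_y$ & $0$ & $1$\\ \hline
2 & $\PP^1$ & $y^2=x+tQ^2$ & $\deg h=2d+1$ & $1$ & $2d-\frac12$ & $Q\partial_y$ & $0$ & $1$\\ \hline
3 & $\PP^1$ & $y^2=x+t(x^2+c)^2$ & $r\ge3$ & $r$ & $\frac r2-1$ & $x\partial_y$ & $0$ & $1$\\ \hline
4 & supersingular elliptic & $y^2=x+a(x^2+bx+c)^2$ & $0\neq da\in H^0(\omega_C)$, $b\in k$
  & $r$ & $\frac r2$ & $x\partial_y$ & $0$ & $2$\\ \hline
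5 & $\PP^1$ & $x^2+x=ty^4+c$ & $r\ge3$ & $r$ & $\frac r2-1$ & $y\partial_y$ & $D$ & $1$\\ \hline
6 & ordinary elliptic & $x^2+x=ay^4+c$ & $da\ne0$, $4\mid\operatorname{div}(a)$
  & $r$ & $\frac r2$ & $y\partial_y$ & $D$ & $1$\\ \hline
\end{tabular}
\end{adjustbox}
\caption{The surfaces with a vector field that is not a translation ($p=2$).}
\label{tab}
\end{table}

In the table, $t$ is a coordinate on $\PP^1$ and $a,c\in k(C)$. The remaining
parameters are as follows.
\begin{itemize}
\item In Nos.~1 and 2, $Q=x^2+e^2x+h^2$ with $e,h\in k[t]$ and $d=\deg e\ge1$.
\item In Nos.~3 and 5, $c=\sum_{i=1}^r\gamma_i/(t-t_i)$ with $\gamma_i\in k^\times$ and
distinct $t_i\in k$.
\item In No.~4, $c$ has exactly $r\geq1$ poles, all of them simple.
\item In No.~6, the Artin--Schreier conductor of $c$ (see Notation \ref{not}) is $1$
at $r\ge1$ points and $0$ elsewhere.
\end{itemize}
For $r=2$, the equations of Nos.~3 and 5 give Enriques surfaces. These two families
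thus continue the exceptional Enriques surfaces of \cite{ESB} into Kodaira dimension
one. We note two consequences.

\begin{Corollary}\label{cor1}
Let $X$ be as in the Main Theorem. The Frobenius kernel of $\Aut_X$ is $\mu_2$ for
Nos.~5 and 6, and a power of $\alpha_p$ in all other cases.
\end{Corollary}

\begin{Corollary}\label{cor2}
Let $X$ be as in the Main Theorem, without multiple fibers and not in No.~1. Then
$h^0(X,T_X)=h^1(X,\cO_X)-g(C)$. In particular, $X$ has a non-zero vector field if and
only if $\Pic_X$ is non-reduced. If moreover $f$ has a section, then
$\Aut^0_X\cong\Pic^0_X/\Pic^0_C$.
\end{Corollary}

Section \ref{sec2} provides normal forms for the generic fiber and the basic
properties of the curve of cusps. Section \ref{sec3} turns regularity of a vector
field into an inequality on formal arcs and proves (A). It also contains the main
tool: taking traces transfers this inequality to the Jacobian, however wild the
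fibers of $X$ are. Section \ref{sec4} proves (B) case by case and deduces the
corollaries.

\begin{Remark}
We determine the restricted Lie algebra of $\Aut_X$ in all cases. We determine the
whole group scheme $\Aut_X^0$ only in the situation of the last sentence of Corollary
\ref{cor2}.
\end{Remark}

\section{Generalities: quasi-elliptic fibrations and the curve of cusps}\label{sec2}

\subsection{Quasi-elliptic fibrations}
Throughout, $X$ is a smooth projective surface, no fiber of $f$ contains a
$(-1)$-curve, and the generic fiber is geometrically a cuspidal cubic.

\begin{Notation}\label{not}
We write $K=k(C)$ and $g=g(C)$. For $P\in C$, let $K_P=k((\tau))$ be the completion,
with absolute value $|\cdot|$. If $p=2$, put $\wp(s)=s^2+s$. The \emph{conductor} of
$c\in K_P$ is the least pole order in $c+\wp(K_P)$. It is odd or zero, and
$k[[\tau]]\subseteq\wp(K_P)$.
\end{Notation}

We use the following standard facts; see \cite[Chapter 4]{CDL} and \cite{It3,It2}.
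\begin{enumerate}
\item[(F1)] The components of a reducible fiber are smooth $(-2)$-curves. A fiber
$F_P$ is non-multiple if and only if it has a component of multiplicity one, if and
only if $X(K_P)\ne\emptyset$.
\item[(F2)] If $X(K_P)\neq\emptyset$, then over $k[[\tau]]$ the surface $X$ is the
crepant minimal resolution of a minimal Weierstra{\ss} model.
\item[(F3)] For $p=3$, the equation $Y^2=Z^3-a$ is minimal if
$\ord a\in\{1,2,4,5\}$. For $p=2$, an integral equation $Y^2=Z^3+a_2Z^2+a$ with
$\ord a$ odd is minimal if $\ord a\le5$ or $\ord a_2=1$. These models are regular
exactly when $\ord a=1$.
\end{enumerate}

\subsection{Normal forms}
Equations of the following kind go back to Queen \cite{Qu}; see also \cite{La,KS}.

\begin{Lemma}\label{forms}
The curve $X_K$ has a unique non-smooth point $R_K$, with residue field $K^{1/p}$. Its
complement $X^\circ$ is given by one of the following equations, with $a\notin K^p$.
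The vertical vector fields that are regular on $X_K$ and tangent to $R_K$ are the
fields $G\partial_y$ with $\alpha,\beta,\gamma,\delta\in K$.
\[
\begin{array}{c|c|l|l}
\text{type}&p&\text{equation}&G\\ \hline
3&3&y^3=x+ax^3+c&\delta y+\beta x+\alpha\\
2A&2&y^2=x+aQ^2,\quad Q=x^2+bx+c&\delta y+\gamma x^2+\beta x+\alpha\\
2B&2&x^2+x=ay^4+c&\delta y+\alpha
\end{array}
\]
\end{Lemma}

\begin{proof}
The curve $X_K\otimes K^{1/p}$ is not regular, so its normalization has genus zero.
Applying Frobenius and Tsen's theorem, we get $K\cdot k(X)^p=K(x)$. Let
$\pi\colon X_K\to\PP^1_K$ be the corresponding map of degree $p$. As
$h^0(\cO)=h^1(\cO)=1$, the bundle $\pi_*\cO/\cO$ is $\cO(-2)$ for $p=2$ and
$\cO(-1)\oplus\cO(-2)$ for $p=3$. Hence $k(X)=K(x,y)$ with $y^p=\varphi(x)$, where
$\varphi$ is a binary quartic, respectively cubic. This model has arithmetic genus
one, so it equals $X_K$. Its tangent sheaf is $\pi^*\cO(2)$, respectively
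$\pi^*\cO(1)$, and its non-smooth locus is given by $\partial_x\varphi=0$.

Suppose that the zero of $\partial_x\varphi$ is rational, which is automatic for
$p=3$. Move it to $\infty$ and scale $x$, so that $\partial_x\varphi=1$. Regularity at
$\infty$ means that the leading coefficient $a$ is not a $p$-th power. For $p=2$, use
$K=K^2+aK^2$ and absorb squares into $y$. This gives types $3$ and $2A$. All vertical
fields are tangent to $R_K$, because they kill its equation $1/x$.

Otherwise $p=2$, and we may assume $\partial_x\varphi=x^2+a_0$ with $a_0\notin K^2$.
Then $\varphi(\sqrt{a_0})\in K$ is a square in $K(\sqrt{a_0})$. After adding a linear
polynomial to $y$, we therefore have $\varphi=(x^2+a_0)(b_0x^2+x+c_0)$. The functions
\[
w=y/(x^2+a_0),\qquad z=(w^2+b_0)x+(a_0b_0+c_0)w^2
\]
satisfy $z^2+z=\big(a_0+(a_0b_0+c_0)^2\big)w^4+b_0c_0$. This is type $2B$. Here $1/w$
is an equation of $R_K$, and the local generator $w^2\partial_w$ of the tangent sheaf
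sends it to $1$. So a vertical field tangent to $R_K$ vanishes there, and is thus of
the form $(\delta w+\alpha)\partial_w$.
\end{proof}

Setting $c=0$ defines a subgroup $J\subseteq\mathbb G_{a,K}^2$, and $X^\circ$ is a
$J$-torsor under addition of coordinates. Over $\overline K$, this action agrees with
the action of $\Pic^0_{X_K}$, since $\mathbb A^1$ has only one group law with a given
origin. So $J=\Pic^0_{X_K}$, and the class of a divisor $\sum m_i[x_i]$ of degree zero
on $X^\circ$ is the vector $\sum m_ix_i$. The translations are the fields
$\alpha\partial_y$. The function $G_0=G-\alpha$ is additive.

\subsection{The curve of cusps}
Let $R\subseteq X$ be the closure of $R_K$; compare \cite{BM}. Every fiber is singular
where it meets $R$, and $R\cdot F_P=p<4$. Hence $R$ is smooth of genus $g$. Also,
every multiple fiber has multiplicity $p$.

\begin{Lemma}\label{cusps}
Assume $\kappa(X)=1$ and let $0\ne D\in H^0(X,T_X)$.
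\begin{enumerate}
\item $D$ is vertical and tangent to $R$ and to every fiber component.
\item $D=G\partial_y$ as in Lemma \ref{forms}, with $\delta\in k$ and
$D^p=\delta^{p-1}D$.
\item If $D|_R$ does not vanish at $R\cap F_P$, then $F_P$ is integral.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The section $df(D)\in H^0(f^*T_C)=H^0(T_C)$ vanishes along $R$, so it is zero.

If $g\le1$, then $R^2=2g-2-pn<0$. If $g\ge2$, let $i\ge1$ be the vanishing order of
$df$ along $R$. The non-zero map $f^*\omega_C(iR)|_R\to\Omega_X|_R$ gives
$p(2g-2)+iR^2\le\max(-R^2,2g-2)$, so again $R^2<0$. A vector field is tangent to every
negative curve. If $F_P=m\Theta$ is irreducible, then $D$ induces a section of the
degree zero bundle $N_\Theta$. This section vanishes on the horizontal zeros of $D$,
which exist because $\deg T_{X_K}>0$. So it is zero.

(2) We have $D(G)=\delta G$, whence $D^{p^i}=\delta^{p^i-1}D$. These fields all lie in
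the finite-dimensional space $H^0(X,T_X)$, so $\delta\in k$.

(3) Let $\psi$ be a local equation of a component $\Theta$ through $R\cap F_P$. Since
$D\psi\in(\psi)$, the order of $\psi|_R$ is divisible by $p$. As $R\cdot F_P=p$, we
get $F_P=\Theta$ near this point. So $\Theta$ is singular, and $F_P=\Theta$ by (F1).
\end{proof}

\section{Consequences for vector fields: arcs and traces}\label{sec3}

\subsection{A regularity criterion}
Fix $P\in C$. The form $d\tau\wedge dy$ has no zeros or poles on $X^\circ$, hence none
on $X_K$. By Zariski's lemma, its divisor near $F_P$ is $n_PF_P$. Here
$n_P\in\mathbb Z$ if $F_P$ is non-multiple, and $n_P\in\frac1p\mathbb Z$ otherwise.
Contracting with this form, we see that $G\partial_y$ is regular along $F_P$ if and
only if the $1$-form $G\,d\tau$ vanishes along $n_PF_P$.

An \emph{arc} is a point of $X^\circ$ over a finite separable extension $L=k((\pi))$
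of $K_P$. We measure forms over $L$ logarithmically, by $|h\,d\pi|=|h\pi|$; this is an
elementary instance of the norms in \cite{Te}. Thus $|dh|\le|h|$, with equality if and
only if $p\nmid\ord_\pi h$. In particular, $|d\tau|<|\tau|$ on every arc if $F_P$ is
multiple.

\begin{Lemma}\label{crit}
The field $G\partial_y$ is regular along $F_P$ if and only if
$|G\,d\tau|<|\tau|^{n_P}$ on every arc.
\end{Lemma}

\begin{proof}
A regular $1$-form has size $<1$ on every arc. This gives necessity. Conversely, let
$G\,d\tau$ have order $i$ along a component of multiplicity $m$. On a general arc
transversal to this component, its size is $|\tau|^{(i+1)/m}$. So $i+1>mn_P$, and
$i\ge mn_P$ because $mn_P$ is an integer.
\end{proof}

\begin{Remark}\label{chart}
Let $V\dashrightarrow X$ be a dominant separable map from a regular surface, possibly
defined over $k[[\tau]]$, and let $\Theta\subseteq V$ be a prime divisor over $P$.
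Pulling back gives $\ord_\Theta(d\tau\wedge dy)\ge n_P\ord_\Theta\tau$. If
$G\partial_y$ is regular, the same bound holds for $G\,d\tau$.
\end{Remark}

\subsection{Passing to the Jacobian}
A \emph{tame point} of $J$ is a point over a finite tame extension of $K_P$. The next
result takes traces of forms along zero-cycles, a device familiar from \cite{Mu}. Its
point is that the constant $c$, which encodes the torsor, enters only through $n_P$.

\begin{Proposition}\label{trace}
If $G\partial_y$ is regular along $F_P$, then $|G_0(z)|<|\tau|^{n_P-1}$ for every tame
point $z$ of $J$.
\end{Proposition}

\begin{proof}
Let $z\in J(K')$ with $K'/K_P$ tame. Since $\operatorname{Br}(K')=0$, the point $z$ is
the class of a line bundle on $X_{K'}$. Write this bundle as a difference of two very
ample ones. By Bertini's theorem, $z$ is the class of a divisor $\sum m_i[x_i]$ whose
points lie in $X^\circ$ and have separable residue fields $L_i$. As the divisor has
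degree zero and $G_0$ is additive,
\[
\sum_i m_i\operatorname{Tr}_{L_i/K'}\big(G(x_i)\,d\tau\big)=G_0(z)\,d\tau .
\]
The trace is $K'$-linear and sends regular forms to regular forms, so it does not
increase sizes. Now apply Lemma \ref{crit} and note that $|d\tau|=|\tau|$ over $K'$.
\end{proof}

\subsection{Proof of Main Theorem (A)}
Verticality is Lemma \ref{cusps}(1). Contraction identifies the fields
$\alpha\partial_y$ with the rational sections of
$\mathcal Hom(f_*\omega_X,\omega_C)=\mathcal L^{-1}$. Such a section is regular at $P$
if and only if $\ord\alpha\ge\lfloor n_P\rfloor=n_P-l_P$. The field is regular along
$F_P$ if and only if $\ord\alpha+d_P\ge n_P$. Comparing the two conditions gives (A).
\hfill$\blacksquare$

\section{Strategy and proof of Main Theorem (B)}\label{sec4}

\begin{Strategy}
Let $D=G\partial_y$ be a global vector field with $G_0\neq0$. For each type and each
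shape of $G_0$, we proceed as follows.
\begin{enumerate}
\item Find tame points of $J$ on which $G_0$ is large, and apply Proposition
\ref{trace}.
\item Compare with lower bounds for $n_P$ and sum over $C$. This either contradicts
$n>0$ or determines the equation.
\item Check with Lemma \ref{crit} that the resulting fields are regular, and find the
translations.
\end{enumerate}
\end{Strategy}

\subsection{Local coordinates in types $3$ and $2A$}
The shape of the equation is preserved by translating $x$ and by changing $a$ by a
$p$-th power, provided we add a suitable polynomial in $x$ to $y$. This does not
affect $da$, $\partial_y$ or $d\tau\wedge dy$, since $dx$ is proportional to $d\tau$
on $X$. We may also \emph{scale}, replacing $(x,y,a)$ by
$(\lambda^px,\lambda y,\lambda^{-6}a)$. The number
$\varepsilon_P=n_P+\frac16\ord_P(da)$ is invariant under all these changes. The
divisor of $da\wedge dy$ gives
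\begin{equation}\label{deg}
n=\sum_P\big(n_P+\ord_P(da)\big)=\tfrac53(g-1)+\sum_P\varepsilon_P .
\end{equation}

When working at $P$, we remove the $p$-th power terms from the series $a$, so that
$j=\ord a$ is prime to $p$. In type $2A$ we put $\sigma=\max(|b|,|a|^{-1/3})$, and we
say that $b$ is \emph{small} if $|ab^3|\le1$ and \emph{large} otherwise. By scaling,
we reach \emph{minimal coordinates}, by which we mean:
\begin{itemize}
\item $1\le j\le5$, in type $3$ and in type $2A$ with $b$ small;
\item $\ord(ab^2)=1$, and hence $j\ge5$, in type $2A$ with $b$ large.
\end{itemize}

\begin{Lemma}\label{split}
If $F_P$ is non-multiple, then $n_P=0$ in minimal coordinates, and $F_P$ is integral
exactly when $j=1$. If $\kappa(X)=1$ and $D|_R\ne0$, then $C=\PP^1$, and
$\varepsilon_P=0$ away from the zeros of $D|_R$.
\end{Lemma}

\begin{proof}
By (F1), we may assume $c=0$. Put $(Z,Y)=(y/x,1/x)$ in type $3$ and
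$(Z,Y)=(1/x,y/x^2)$ in type $2A$. This gives $Y^2=Z^3-a$, respectively
$Y^2=Z^3+ab^2Z^2+a$, with invariant differential $\pm dy$. So the first claim follows
from (F2) and (F3). For the second, use Lemma \ref{cusps}(3). We have $g\le 1$, and
for $g=1$ the field $D|_R$ has no zeros, so \eqref{deg} would give $n=0$.
\end{proof}

\subsection{Case $3$}

\begin{Proposition}\label{case3}
If $p=3$ and $\kappa(X)=1$, then every global vector field is a translation.
\end{Proposition}

\begin{proof}
Suppose $G_0=\delta y+\beta x\ne0$. The function $s=y/x$ restricts to $a^{1/3}$ on
$R$, and $D|_R=(\delta s+\beta)\partial_s\neq0$. So $C=\PP^1$. Let $D|_R$ vanish to
order $\nu\ge1$ over $P$. Then $|\delta a^{1/3}+\beta|=|\tau|^{(\nu+j-1)/3}$.

The group $J$ has the tame point $((-a)^{-1/2},0)$. By Hensel's lemma, it also has
tame points with $|x|=|y|^3$ and with $|y|$ arbitrarily close to $|a|^{-1/6}$ from
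below. Hence the supremum of $|G_0|$ over all tame points is at least
\[
\max\big(|\beta||a|^{-1/2},\,|\delta||a|^{-1/6}\big)
\ge|\delta a^{1/3}+\beta|\,|a|^{-1/2}.
\]
Proposition \ref{trace} gives $n_P\le1+\frac{\nu+j-1}3-\frac j2$, that is,
$\varepsilon_P\le\frac12+\frac\nu3\le\frac56\nu$. The orders $\nu$ add up to $2$, so
\eqref{deg} yields $n\le0$, a contradiction.
\end{proof}

\subsection{Double fibers in type $2A$}
In type $2A$, a prime denotes $d/da$. Derivatives are squares, so we can define the
additive map
\[
\Lambda(s)=s^2+bs+\sqrt{s'} .
\]
Translating $x$ by $s$ replaces $c$ by $c+\Lambda(s)$. The $x$-coordinates of the
points of $X^\circ$ are the solutions of $\Lambda(s)=c$, and those of $J$ form
$\ker\Lambda$. Put $K'=K_P(\tau^{1/3})$.

\begin{Lemma}\label{lambda}
\begin{enumerate}
\item There is $\theta\in K'$ with $\Lambda(\theta)=0$ and $|\theta|=\sigma$. If $b$ is
large, we can take $\theta\in K_P$, and there is also $\theta_0\in K_P$ with
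$\Lambda(\theta_0)=0$ and $|\theta_0|=|ab^2|^{-1}$.
\item If $|c|\le\sigma^2$, then $F_P$ is non-multiple. The fiber $F_P$ is multiple if
and only if, after translating $x$, the element $c$ has odd order and
$\rho:=|c|^{1/2}>\sigma$. We then call $c$ \emph{reduced}.
\item For each $\theta$ as in (1), there is $\chi\in K_P(\theta)$ with
$\chi^2=((c+\chi)/\theta)'$ and $|\chi|^2\le|c/(a\theta)|$. Put
$\widetilde Q=x^2+\theta x+c+\chi$. Then, for some linear polynomial $\ell(x)$ over
$K_P(\theta)$,
\begin{equation}\label{bisection}
\widetilde Q/\theta=(y+\ell)^2+a\widetilde Q^2\qquad\text{on }X .
\end{equation}
The roots of $\widetilde Q$, together with $y=\ell$, are points of $X^\circ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $M(r)=\max\big(r^2,\,|b|r,\,(r/|a|)^{1/2}\big)$. Then $|\Lambda(s)|\le M(|s|)$ and
$M(\sigma)=\sigma^2$. Let $M(r)\le\sigma^2$ be a value of $K_P$. The maximum is then
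attained by the second or the third entry. So $r$ is a value of $K_P$, and it belongs
to an odd order if the third entry is maximal. On elements of size $r$, the leading
coefficient of $\Lambda(s)$ is therefore an additive polynomial in the square root of
the leading coefficient of $s$, with one monomial for each maximal entry. This
polynomial is surjective. By successive approximation, $\Lambda$ maps the ball of
radius $r$ onto the ball of radius $M(r)$.

If two entries are maximal, the polynomial has a non-zero root, which can be corrected
to an element of $\ker\Lambda$ of size $r$. This happens for $r=\sigma$, over $K'$ if
$b$ is small, and for $r=|ab^2|^{-1}$ if $b$ is large. This proves (1). For
$|s|>\sigma$, the term $s^2$ dominates. So beyond size $\sigma^2$, exactly the leading
terms of even order can be removed from $c$. This proves (2).

The same approximation, applied to $s\mapsto s+\sqrt{(s/\theta)'}$, produces $\chi$.
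Every element $h$ is congruent to $ah'$ modulo squares, and $\Lambda(\theta)=0$ says
that $(1/\theta)'=(\theta+b)^2$. Hence, as polynomials in $x$,
\[
\widetilde Q/\theta=x+a\big((\theta+b)x+\chi\big)^2+\ell^2
=x+aQ^2+a\widetilde Q^2+\ell^2 .\qedhere
\]
\end{proof}

\begin{Proposition}\label{wild}
If $F_P$ is multiple and $c$ is reduced, then
$|\tau|^{2n_P}\le|\tau|/(|a|\sigma\rho)$. In particular, $n_P\ge0$ in minimal
coordinates, for every fiber.
\end{Proposition}

\begin{proof}
Take coordinates $z_1,z_2$ at a general point of a component $\{z_1=0\}$ of $F_P$, of
multiplicity $m\ge2$. The fraction field of $k[[z_1^{1/3},z_2]]$ contains $K'$. Extend
$|\cdot|$ to it $z_1$-adically, and declare $\dlog z_1,dz_2$ orthonormal. Then
$|dh|\le|h|$ for all $h$, and $|d\tau\wedge dy|=|\tau|^{n_P+1/m}$.

Put $E=\theta/\widetilde Q$, $T=a\theta^2$ and $v=E(y+\ell)$. By \eqref{bisection},
\[
E=v^2+T,\qquad da\wedge dy=\theta^{-2}\dlog E\wedge dv,\qquad|\theta T|\ge1 .
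\]
With $z=x/\theta$ and $q=1/(\theta E)$, we have $z^2+z=q+\phi$, where
$\phi=(c+\chi)/\theta^2$. Since $|\chi|\le\rho\sigma<|c|$, the element $\phi$ has odd
order and $|\phi|=(\rho/\sigma)^2>1$. After translating $z$, we may assume that $\phi$
has only terms of odd order, so that $T=u^2\phi$ with $u\in K'$. The differentials
$dz$ and $du$ are proportional to $dE=dT$. So we may replace $dv$ by $dv_1$ in the
wedge product, where
\[
v_1=v+uz,\qquad v_1^2=E+u^2(z+q).
\]
We claim that $|\dlog E\wedge dv|^2\le A:=|T||\phi|^{-1/2}$.

(a) Let $|q|\le|\phi|^{1/2}$. Then $|z|=|\phi|^{1/2}$, and $dT=u^2(dz+dq)$ has size at
most $A$. So $|\dlog E|\le\min(1,A/|E|)$ and $|v_1|^2\le\max(|E|,A)$, which gives the
claim.

(b) Let $|q|>|\phi|^{1/2}$. In $dz=(\theta q^2+u^{-2})\,dT$ the first term dominates,
so
\[
|\dlog E|^2=|\theta q\,dT|^2\le|z/q|^2\le\max(|q|,|\phi|)/|q|^2 .
\]
Moreover $|E|\le|T|/|q|$, whence $\min(|v|,|v_1|)^2\le|T|\min(1,|q/\phi|)$. The
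product of these two bounds is $|T|/|q|<A$.

The claim gives $|da\wedge dy|^2\le|a|/(\sigma\rho)$. Since $|da/d\tau|=|a/\tau|$ and
$m\ge2$, the inequality follows. In minimal coordinates
$|a|\sigma\rho>|a|\sigma^2\ge|\tau|^{5/3}$, so the integer $2n_P$ exceeds $-2/3$.
Non-multiple fibers are covered by Lemma \ref{split}.
\end{proof}

In type $2A$, the function $s=y/x^2$ restricts to $\sqrt a$ on $R$, and
$D|_R=(\delta s+\gamma)\partial_s$. We distinguish three cases.

\subsection{Case $2A$ with $\delta=\gamma=0$}

\begin{Proposition}\label{caseA1}
For $\kappa(X)=1$, a global field with $\delta=\gamma=0\ne\beta$ exists exactly in
Nos.~3 and 4. It is unique up to scalars and translations. The translations are zero
in No.~3, and they are spanned by $\partial_y$ in No.~4.
\end{Proposition}

\begin{proof}
\emph{Existence.} Consider an equation of No.~3 (with $a=t$, $b=0$) or No.~4. At every
point $b$ is small, and $dx=Q^2da$ on $X$.

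Let $P$ not be a pole of $c$. Then $|c|\le\sigma^2$, so $F_P$ is non-multiple. On every
arc we have $|x\,da|\le\sigma^{-2}=|a|^{2/3}$: for $|x|\le\sigma$ use $|da|\le|a|$,
and for $|x|>\sigma$ use $|x\,da|=|x\,dx/Q^2|\le|x|^{-2}$. By Lemma \ref{split},
$da\wedge dy$ has order $0$ where $j=1$, and order $-1$ at $t=\infty$, where $j=-1$.
So $x\partial_y$ is regular by Lemma \ref{crit}.

Let $P$ be a simple pole of $c$. We may take $a=\tau$. Then $c$ is reduced, $F_P$ is
multiple, and $n_P\ge\frac12$ by Proposition \ref{wild}. Substituting $x=1/z$,
$y=v/z$ and $\tau=z^2w$ gives
\[
v^2=z+w(1+bz+\tau c/w)^2,\qquad d\tau=z^2dw,\qquad d\tau\wedge dy=z\,dw\wedge dv .
\]
Here $v,w$ are coordinates at a general point of $\{z=0\}$. By Remark \ref{chart},
$n_P=\frac12$, and a regular translation has $\ord\alpha\ge0$. The converse holds by
Lemma \ref{crit}. On an arc with $|x|\le|\tau|^{-1/2}$, we have
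$|x\,d\tau|<|\tau|^{1/2}$ because $|d\tau|<|\tau|$. On all other arcs,
$|x\,d\tau|\le|x|^{-2}<|\tau|$. So $x\partial_y$ is regular. These local results also
give the value of $n$ and the translations.

\emph{Necessity.} Choose global coordinates with $D=x\partial_y$. In minimal
coordinates at $P$, write $D=\beta_P(x+\alpha_P)\partial_y$. Then the global form $da$
has order $j-1-6\ord\beta_P$ at $P$. Propositions \ref{trace} and \ref{wild}, applied
with the point $\theta$, give
\begin{equation}\label{beta}
|\beta_P|\,\sigma<|\tau|^{n_P-1}\le|\tau|^{-1}.
\end{equation}
If $b$ is large, then $\ord\beta_P\ge(j-1)/2$, so $\ord_P(da)\le-8$. If $b$ is small
and $j=1,3,5$, then $\ord\beta_P\ge0,1,1$, so $\ord_P(da)\le0,-4,-2$, respectively.
Since $\deg(da)=2g-2$, we get $g\le1$ and $b$ is small everywhere. Moreover,
$(j,\ord\beta_P)=(1,0)$ at all points, except for one point $\infty$ with values
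$(5,1)$ if $g=0$. So either $C$ is elliptic with an exact regular form $da$, hence
supersingular, and $b\in k$, or we may take $a=t$ and then $b=0$.

Let $F_P$ be multiple, and let $N$ be the pole order of the reduced $c$ in minimal
coordinates. If $P=\infty$, then $N\ge5$, and Proposition \ref{wild} gives
$2n_P\ge-\frac73+\frac N2>0$. But \eqref{beta} gives $n_P<\frac13$, a contradiction.
At any other point, $\frac13+\frac N2\le2n_P<\frac43$, so $N=1$.

Thus, at $P\ne\infty$, some translate $x+\alpha_P$ is a coordinate in which $c$ has at
most a simple pole. The field $(x+\alpha_P)\partial_y$ is regular by the first part.
Hence so is $\alpha_P\partial_y$, and $\alpha_P$ and $\Lambda(\alpha_P)$ are integral.
So the global $c$ has at most a simple pole at $P$. At $\infty$, the same argument in
the global scaling gives $c=\Lambda(\alpha)$ with $\ord\alpha\ge1$, so $c(\infty)=0$.
The condition $n>0$ gives the bounds on $r$. Finally, $\ord\beta_P$ is determined by
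$X$ at every point, which proves uniqueness.
\end{proof}

\subsection{Case $2A$ with $\delta=0\ne\gamma$}

\begin{Proposition}\label{caseA2}
For $\kappa(X)=1$, a global field with $\delta=0\ne\gamma$ exists exactly in Nos.~1
and 2. On these surfaces it spans the space of all fields with $\delta=0$.
\end{Proposition}

\begin{proof}
\emph{Necessity.} By Lemma \ref{split}, $C=\PP^1$. Since $D^2=0$, the field $D|_R$ has
a single double zero, say over $t=\infty$. All other fibers are integral. So
$\ord_P(da)$ is divisible by $6$ on $\mathbb A^1$, and we may assume $a=t$. Then
$b\in k[t]$. Translating $x$ by a function with suitable principal parts, we get
$c\in k[t]$ as well. The closure of this model is smooth with integral fibers over
$\mathbb A^1$, so it agrees there with $X$. As $D|_R$ has no finite zero, we may assume
$G=x^2+\beta x+\alpha$ with $\alpha,\beta\in k[t]$.

From now on we work at $\infty$, so that $|t|>1$. The divisor of $dt\wedge dy$ is
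$nF_\infty$, and Proposition \ref{trace} reads
\[
|s(s+\beta)|<|t|^{-1-n}\qquad\text{for all }s\in K'\text{ with }\Lambda(s)=0 .
\]
If $b=0$, this fails for $s=\theta$, since $|\theta+\beta|\ge|\theta|=|t|^{-1/3}$. So
$b$ is large and $|\theta+\beta|<|tb|^{-1}$. Then $\beta\neq0$, and the polynomial
$\Lambda(\beta)=\Lambda(\theta+\beta)$ has size $<1$, so it vanishes. Comparing degrees
in $\beta(\beta+b)=\sqrt{\beta'}$ gives $\beta=b$ and $b'=0$. Write $b=e^2$ and
$d=\deg e$. Taking $s=\theta_0$ gives $n<2d$, so $d\ge1$. After translating $x$ by
$t(\alpha+c)^2$, we have $G=Q$.

Scaling to minimal coordinates shows that $n=2d-1+n_\infty$, where
$0\le n_\infty\le\frac12$. If $F_\infty$ is multiple, let $N$ be the pole order of
$c/b^2$ for the reduced $c$. Proposition \ref{wild} gives $n_\infty\ge N/4$, so $N=1$.
By Lemma \ref{lambda}(3), $X$ then has a point over a quadratic extension $L$ of
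conductor $1$, over which $|dt|=|t|^{1/2}$. So, whether or not $F_\infty$ is multiple,
there is an arc with
\begin{equation}\label{goodarc}
|dt|\ge|t|^{1/2}.
\end{equation}

Now apply Lemma \ref{lambda}(3) in the global coordinates, with $\theta=b$. Then
$\widetilde Q=Q+\chi$ and $b\chi^2+\chi'=c'$. Differentiating \eqref{bisection} gives
\begin{equation}\label{dlogQ}
\widetilde Q\,dt=b^{-1}\dlog\widetilde Q,\qquad\text{so}\qquad
|\widetilde Q\,dt|\le|t|^{-2d}\ \text{ on every arc.}
\end{equation}
By Lemma \ref{crit}, it follows that $|\chi\,dt|<|t|^{-n}$ on every arc. If the
polynomial $c'$ were non-zero, then $|\chi|\ge|t|^{-d}$, and \eqref{goodarc} would give
$n<d-\frac12$. This contradicts $n\ge2d-1$. Hence $c=h^2$ with $h\in k[t]$.

Translating $x$ by a square $u^2$ preserves $G=Q$ and replaces $h$ by $h+u^2+eu$. So we
may assume that $\deg h\le2d$ or that $\deg h>2d$ is odd. In the second case,
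$c+\Lambda(h)=bh+\sqrt{h'}$ is reduced with $N=\deg h-2d$. Thus $\deg h=2d+1$.

\emph{Existence.} For the equations of Nos.~1 and 2, the field $Q\partial_y$ is regular
over $\mathbb A^1$, and \eqref{dlogQ} holds with $\widetilde Q=Q$. So it suffices to
show $n<2d$. If $\deg h\le2d$, then $F_\infty$ is non-multiple and $n=2d-1$. If
$\deg h=2d+1$, then $N=1$ and $n\ge2d-\frac12$. Over $L$, the curve has a point, $b$ is
still large, and $dt$ and $b$ have orders $-2$ and $-4d$. By Lemma \ref{split}, applied
over $L$, the form $dt\wedge dy$ has order $\frac12\ord(dt)-\ord b=4d-1$ on the minimal
model. Remark \ref{chart} gives $2n\le4d-1$, so $n=2d-\frac12$.

A regular translation has $\alpha\in k[t]$, so it is zero by \eqref{goodarc}. Since $b$
is large at $\infty$, there is no field as in Proposition \ref{caseA1}. Finally,
$F_\infty$ is not integral, so $D|_R$ is determined up to a scalar. This proves the
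last claim.
\end{proof}

\subsection{Case $2A$ with $\delta\ne0$}

\begin{Proposition}\label{caseA3}
For $\kappa(X)=1$, there is no global field of type $2A$ with $\delta\neq0$.
\end{Proposition}

\begin{proof}
We may assume $\delta=1$ and, after replacing $a$ by $a+\gamma^2$, also $\gamma=0$. We
keep this $a$, up to scaling, throughout the proof. Then $D|_R=s\partial_s$ has two
simple zeros, say over $0,\infty\in C=\PP^1$. So $\dlog a$ has no zeros, and its poles
are $0$ and $\infty$. The fibers over $\mathbb G_m$ are integral. Hence
$\ord_Pa=\ord_P(da)$ is divisible by $6$ there, and we may assume
$a\in\{t,t^3,t^5\}$. On $J$ we have
\[
G_0^2=\Phi(x):=ax^4+Bx^2+x,\qquad B=ab^2+\beta^2,\qquad dB=b^2da .
\]
In the minimal scaling at any point, Propositions \ref{trace} and \ref{wild} give
$|\Phi(s)|<|\tau|^{-2}$ for all $s\in K'$ with $\Lambda(s)=0$.

At $P\in\mathbb G_m$, taking $s=\theta$ gives $\ord B\ge-1$. Since $dB$ is regular
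there, so is $B$. Hence the non-zero roots of $\Phi$ are units on a finite \'etale
cover of $\mathbb G_m$. At $P\in\{0,\infty\}$, in the minimal scaling, one of the
following holds.
\begin{enumerate}
\item[(i)] $b$ is small and $|B|^3\le|a|$. Then $\Phi$ splits over $K'$.
\item[(ii)] $b$ is small and $|B|^3>|a|$. Then $\ord B$ is even, and $s=\theta$ gives
$\frac{2j}3-2<\ord B<\frac j3$. So $j=1$ and $B$ is a unit.
\item[(iii)] $b$ is large. Then $\Phi(\theta_0)$ and $\Phi(\theta)$ are squares in
$K_P$ of size $<|\tau|^{-2}$, hence integral. As $|\theta_0|=|\tau|^{-1}$ and $j\ge5$,
this forces $|B|=|\tau|$. So $\Phi$ is bijective on $k[[\tau]]$. Hence $\Phi$ has roots
in $K_P$ of the two different sizes $|\theta_0|$ and $|\theta|$, and it splits over
$K_P$.
\end{enumerate}
In each case, $\Phi$ has integral coefficients. So $\Phi(x)=1$ is solvable in $K_P$,
and Proposition \ref{trace} gives $n_P\le\frac12$. We claim that the minimal orders of
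$a$ satisfy $j_0+j_\infty=6$. Then \eqref{deg} gives
$n=-\frac53+\frac23+n_0+n_\infty\le0$, a contradiction.

Suppose that (ii) does not occur. Then the splitting field of $\Phi$ is tamely ramified
over $0,\infty$, so it lies in $k(t^{1/3})$. The three non-zero roots are monomials
with sum zero, hence proportional. This excludes (iii), and the claim follows.

Suppose that (ii) occurs, say at $0$. Then $a=t$ and $B\in k[t]$. If $\deg B\le1$, then
$b$ is constant and $j_\infty=5$, as claimed. If $\deg B\ge2$, then (iii) holds at
$\infty$. The cubic $Z^3+BZ^2+t$, whose roots are the inverses of the non-zero roots of
$\Phi$, has discriminant $t^2$ and is unramified at $\infty$. A connected separable
triple cover of $\PP^1$ has different of degree at least $4$. So the cubic has a root
$Z\in k[t]$, which divides $t$. Then $B=Z+t/Z^2$ is not a polynomial of degree $\ge2$,
a contradiction.
\end{proof}

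\subsection{Case $2B$}
A field that is not a translation has $\delta\neq0$ here, so we may assume
$D=y\partial_y$. It generates a $\mu_2$-action. As in \cite{Ma1,St}, we combine the
smoothness of its fixed locus with the invariance of fiber components. At each point
$P$, we scale $y$ so that $0\le\ord a\le3$, and we write $\dot a=da/d\tau$.

\begin{Proposition}\label{caseB}
For $\kappa(X)=1$, the field $y\partial_y$ is regular exactly in Nos.~5 and 6. These
surfaces have no non-zero translations.
\end{Proposition}

\begin{proof}
Assume that $D$ is regular. We prove necessity in three steps.

\emph{Step 1: expansion along $R$.} The curve $R$ is fixed pointwise. So there are
formal coordinates $\xi,\zeta$ at $R\cap F_P$ with $R=\{\zeta=0\}$ and
$D=\zeta\partial_\zeta$. Expand in $k((\xi))[[\zeta]]$:
\[
\tau=\tau_0(\xi^2)+e(\xi)\zeta^2+O(\zeta^4),\qquad
1/y=h(\xi)\zeta+O(\zeta^3),\qquad s:=x/y^2=s_0(\xi)+O(\zeta^2).
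\]
The equation $s^2+s/y^2=a+c/y^4$ gives $s_0^2=a(\tau_0)$ and
$e=s_0h^2/\dot a(\tau_0)$. Along $R$ we have
$d\tau\wedge dy=(\partial_\xi e/h)\,d\xi\wedge d\zeta$. Since $\ord s_0=\ord a$ and
$\ord\partial_\xi s_0=\ord\dot a$, we find $2n_P=\ord h-\ord\dot a$, and therefore
\begin{equation}\label{expand}
\ord e=4n_P+\ord a,\qquad\ord\partial_\xi e=4n_P+\ord\dot a .
\end{equation}
If $F_P$ is non-multiple, then $\ord e\ge0$ gives $n_P\ge0$. If $F_P$ is multiple, then
locally $F_P=2\Theta$ with $\Theta$ invariant and transversal to $R$. We may take
$\Theta=\{\xi=0\}$, so $\ord e\ge2$. Again $n_P\ge0$, and $n_P\ge\frac12$ if
$\ord a\le1$.

\emph{Step 2: the coefficient $a$.} Let $\ord a$ be even, and write
$a=a_0^4+a_2^2+a_1$ with $a_1,a_2\in\tau K_P^2$. Modulo the image of $\wp$, we have
$ay^4\equiv A(y):=a_1y^4+a_2y^2+a_0y$. We claim that $J$ has a tame point with
\[
|y|=W:=\max\big(|a_0/a_1|^{1/3},\,|a_2/a_1|^{1/2}\big).
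\]
If the first entry is maximal, then $A$ has a root of this size in $K_P(\tau^{1/3})$,
by Hensel's lemma. Otherwise, start from $y_0=\sqrt{a_2/a_1}\in K_P$, for which
$|A(y_0)|=|a_0|W<|a_2|W^2$. Consider a polar leading term of size
$\lambda<|a_2|W^2$. If its order is even, it can be removed by an element of
$\wp(K_P)$. If its order is odd, it can be removed by some $A(u)$ with
$\max(|a_2u^2|,|a_0u|)=\lambda$, and then $|u|<W$. After finitely many steps the
remainder is integral, so it lies in $\wp(K_P)$. This proves the claim.

Proposition \ref{trace} now gives $W<|\tau|^{-1}$. This excludes $\ord a=2$, and it
forces $\ord a_1=1$ if $\ord a=0$. So $\dlog a$ has no zeros, and
$\ord_Pa\not\equiv2\pmod4$ for all $P$. Hence either $C$ is an ordinary elliptic curve
and $4\mid\operatorname{div}(a)$, or $C=\PP^1$ and we may take $a=t$.

\emph{Step 3: the coefficient $c$.} Every $y$ with $|ay^4|\le1$ gives a point of $J$.
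So Proposition \ref{trace} yields $n_P\le\frac12$, and $n_P=0$ if $\ord a=3$.

If $F_P$ is non-multiple, then $n_P=0$. A $K_P$-point of $X^\circ$ has $|y|\le1$ by
Lemma \ref{crit}, so $c$ has conductor $0$.

If $F_P$ is multiple, then \eqref{expand} gives $\ord\partial_\xi e=2$ for each of
$\ord a=0,1,3$. So $d\tau$ has order $2$ along $\Theta$. A general arc transversal to
$\Theta$ is defined over a quadratic extension $L$ with $|d\tau|=|\tau|^{3/2}$, and
Lemma \ref{crit} gives $|y|\le|\tau|^{n_P-1}$ on it. Write $a=u_0^2+\tau u_1^2$. Modulo
$\wp(L)$, we get $c\equiv u_0y^2+\tau u_1^2y^4$, which has size at most $|\tau|^{-1}$.
So $c$ has conductor at most $1$ over $L$. On the other hand, suppose that $c$ has odd
pole order $N\ge3$ in $K_P$. Then $|dc|=|c||\tau|^{1/2}$ over $L$, so
$c=c_0^2+c_1$ with $c_0,c_1\in L$ of pole orders $N$ and $2N-1$. Its conductor over $L$
is then $2N-1$, which is too large. Hence $c$ has conductor $1$ over $K_P$. Finally,
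$\ord a\ne3$: otherwise $ay^4$ could cancel the simple pole, and $X(K_P)$ would be
non-empty. This gives the equations of Nos.~5 and 6.

\emph{Existence.} Let $c$ have conductor $0$ at $P$, so that we may assume $c=0$.
Remark \ref{chart}, applied to the smooth affine model, gives $n_P\le0$. On an arc with
$|ay^4|\le1$, we have $|y\,d\tau|\le|\tau|^{1/4}$. On the other arcs,
$dx=\dot ay^4d\tau$ and $|x|=|a|^{1/2}|y|^2$ give
\[
|y\,d\tau|\le|a|^{1/2}/|\dot ay|<|a|^{3/4}/|\dot a|\le1 .
\]
So $y\partial_y$ is regular along $F_P$.

Now let $c=\gamma/\tau$ with $\gamma\in k^\times$. Then $a=u_0^2+\tau u_1^2$ with $u_1$
a unit. For $y\in K_P$, the element $u_0y^2+\tau u_1^2y^4+c$ always has a pole of odd
order, so $F_P$ is multiple. Substituting $y=1/z$, $\tau=z^2w$ and $v=z(x+u_0y^2)$
gives
\[
v^2+zv=wu_1^2+u_0+\gamma/w,\qquad d\tau=z^2dw,\qquad
d\tau\wedge dy=(z/v)\,dw\wedge dv .
\]
Hence $n_P\le\frac12$ by Remark \ref{chart}. On an arc with $|y|\le|\tau|^{-1/2}$, we
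have $|y\,d\tau|<|\tau|^{1/2}$. On the other arcs, $dx=(\dot ay^4+\gamma/\tau^2)d\tau$
and $|x|\le|y|^2$ give $|y\,d\tau|\le|y|^{-1}<|\tau|^{1/2}$. So $y\partial_y$ is
regular.

By Step 1, we conclude that $n_P=\frac12$ at the double fibers and $n_P=0$ elsewhere.
This gives the value of $n$, and hence the bounds on $r$. By Remark \ref{chart}, a
regular translation has $\ord\alpha\ge0$ in the local scaling at every point. Then
$a\alpha^4$ is a global regular function. As $a$ is not a square, $\alpha=0$.
\end{proof}

\subsection{Conclusion}
By Lemmas \ref{forms} and \ref{cusps}, every global field that is not a translation
falls under one of Propositions \ref{case3}, \ref{caseA1}, \ref{caseA2}, \ref{caseA3}
and \ref{caseB}. Together they prove part (B) of the Main Theorem and all entries of
Table \ref{tab}. \hfill$\blacksquare$

\begin{proof}[Proof of Corollary \ref{cor1}]
Outside Nos.~5 and 6, every global field is of the form $G\partial_y$ with
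$\partial_yG=0$. Such fields commute, and their $p$-th powers vanish. In Nos.~5 and 6,
the Lie algebra is spanned by $D$, and $D^2=D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Without multiple fibers, $\mathcal L^{-1}=R^1f_*\cO_X$. So the Main Theorem and the
Leray spectral sequence give $h^0(T_X)=h^1(\cO_X)-g$. The fibers are rational, so
$\dim\Pic_X=g$. This proves the first two claims.

Now let $O$ be a section. Let $W$ be the Weierstra{\ss} model and
$W^\#=\Pic^0_{W/C}$ its smooth locus over $C$. The action of $W^\#$ on $W$ lifts to
$X$, because $X$ arises by repeatedly blowing up the reduced singular locus, and this
commutes with smooth base change. Let $H$ be the identity component of the group scheme
of sections of $W^\#$. Then $H\subseteq\Aut_X^0$. As $W$ has only rational double
points, $\Pic_X^0=\Pic^0_W=\Pic^0_C\times H$.

Every point of $\Aut^0_X$ moves $O$ to a section that lies in $H$. So, as a scheme,
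$\Aut^0_X$ is the product of $H$ and the stabilizer $S$ of $O$. In particular, $S$ is
connected. Since $\dim\operatorname{Lie}H=h^1(\cO_X)-g=h^0(T_X)$, we have
$\operatorname{Lie}S=0$. Hence $S$ is trivial.
\end{proof}

\begin{thebibliography}{CDL}

\bibitem[BM]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces
in char.~$p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem[CDL]{CDL} F.~Cossec, I.~Dolgachev and C.~Liedtke, \emph{Enriques Surfaces I},
2nd ed., Springer, 2025.

\bibitem[ESB]{ESB} T.~Ekedahl and N.~Shepherd-Barron, \emph{On exceptional Enriques
surfaces}, arXiv:math/0405510.

\bibitem[It1]{It3} H.~Ito, \emph{The Mordell--Weil groups of unirational quasi-elliptic
surfaces in characteristic $3$}, Math. Z. 211 (1992), 1--39.

\bibitem[It2]{It2} H.~Ito, \emph{The Mordell--Weil groups of unirational quasi-elliptic
surfaces in characteristic $2$}, Tohoku Math. J. 46 (1994), 221--251.

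\bibitem[KS]{KS} T.~Katsura and M.~Sch\"utt, \emph{Normal forms for quasi-elliptic
Enriques surfaces and applications}, arXiv:2304.12599.

\bibitem[La]{La} W.~E.~Lang, \emph{Quasi-elliptic surfaces in characteristic three},
Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 473--500.

\bibitem[Ma1]{Ma1} G.~Martin, \emph{Infinitesimal automorphisms of algebraic varieties
and vector fields on elliptic surfaces}, Algebra Number Theory 16 (2022);
arXiv:2004.07227.

\bibitem[Ma2]{Ma2} G.~Martin, \emph{Automorphism group schemes of bielliptic and
quasi-bielliptic surfaces}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022), Art.~9.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem[Qu]{Qu} C.~S.~Queen, \emph{Non-conservative function fields of genus one, I},
Arch. Math. 22 (1971), 612--623.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en
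caract\'eristique $p>0$}, in: C.~P.~Ramanujam, a tribute, Springer, 1978, 273--278.

\bibitem[RS]{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of
algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1269--1307.

\bibitem[St]{St} C.~Stadlmayr, \emph{Rational (quasi-)elliptic surfaces with global
vector fields in odd characteristic}, arXiv:2606.25839.

\bibitem[Ta]{Ta} Y.~Takeda, \emph{Vector fields and differential forms on generalized
Raynaud surfaces}, Tohoku Math. J. 44 (1992), 359--364.

\bibitem[Te]{Te} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich
analytic spaces}, in: Nonarchimedean and Tropical Geometry, Springer, 2016, 195--285.

\end{thebibliography}

\end{document}
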